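\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Rate of Strong Approximation for\\ Random Walk in Random Scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random walk in random scenery on $\Z$ has size $n^{3/4}$ at time $n$, and the known couplings to its limit, Brownian motion in Brownian scenery, have error $n^{1/2+\eps}$ at best. We show that for Gaussian scenery the smallest achievable $L^p$ error over $[0,n]$ is $n^{1/4+o(1)}$. The same holds for every log-concave scenery with vanishing third moment, while a nonzero third moment makes the optimal error $n^{1/2+o(1)}$. In these two cases the Prokhorov distance in the Kesten--Spitzer theorem is $n^{-1/2+o(1)}$ and $n^{-1/4+o(1)}$, respectively.
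\end{abstract}

\section{Introduction}

Let $S_0=0,S_1,\ldots$ be simple symmetric random walk, and let $\sigma_x$, $x\in\Z$, be independent copies of a variable $\sigma$ with mean zero and variance one, independent also of $S$. Random walk in random scenery is the process
\[
K_k=\sum_{j<k}\sigma_{S_j},\qquad k=0,1,\ldots,
\]
extended to real times by linear interpolation. Kesten and Spitzer \cite{KS}, see also Borodin \cite{Bor}, proved that $(n^{-3/4}K_{nt})_{0\le t\le1}$ converges weakly in $C[0,1]$ to
\[
G_t=\int_\R L_t(x)\,W(dx),
\]
where $L$ is the local time of a Brownian motion $B$ and $W$ is an independent white noise. We measure the speed of this convergence by
\[
d_p(n)=\inf\Big(\E\max_{0\le t\le n}|K_t-G_t|^p\Big)^{1/p},\qquad 1\le p<\infty,
\]
the infimum being over all couplings of $K$ and $G$, and by the Prokhorov distance $\delta(n)$ between the laws of $(n^{-3/4}K_{nt})_{t\le1}$ and $(G_t)_{t\le1}$.

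For sums of independent variables with an exponential moment, the best coupling rate was found by Koml\'os, Major and Tusn\'ady \cite{KMT}. For random walk in random scenery the first embedding was the following.

\begin{thm}[Khoshnevisan and Lewis \cite{KL}]\label{thm:KL}
If $\sigma$ is standard normal, $K$ and $G$ can be coupled so that, for every $\eps>0$, almost surely $\max_{k\le n}|K_k-G_k|=o(n^{1/2+\eps})$.
\end{thm}

Cs\'aki, K\"onig and Shi \cite{CKS} obtained the rate $n^{5/8+\eps}$ for sceneries having all moments, and Zhang \cite{Zh} gave an embedding that needs only $2+\eps$ moments. To our knowledge no bound below $n^{1/2}$ has been proved for any scenery, and the optimal exponent has not been identified. In the setting of Theorem \ref{thm:KL}, the exponent for a coupling on $[0,n]$ can be halved.

\begin{thm}\label{thm:gauss}
If $\sigma$ is standard normal, then for all $\eps>0$ and $p\ge1$ there is a constant $C$ such that $d_p(n)\le Cn^{1/4+\eps}$ for all $n\ge1$.
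\end{thm}

To treat other sceneries we need a definition. A random variable $T$, defined jointly with $\sigma$ and having all moments finite, is a \emph{second order Stein coefficient} for $\sigma$ if
\begin{equation}\label{eq:stein}
\E[\sigma f(\sigma)]=\E[f'(\sigma)]+\E[Tf''(\sigma)]\qquad\text{for all }f\in C_c^\infty(\R).
\end{equation}
The normal law has $T=0$. Lemma \ref{lem:exist} shows that $T$ exists for every log-concave density, and for every density that lies between two positive constants on a bounded interval and vanishes outside it. Our main result shows that Theorem \ref{thm:gauss} is sharp, and that the third moment decides the exponent.

\begin{thm}\label{thm:main}
Suppose $\E e^{\theta|\sigma|}<\infty$ for some $\theta>0$, and let $p\ge1$. Then $n^{1/4-o(1)}\le d_p(n)\le n^{1/2+o(1)}$. Moreover:
\begin{enumerate}
\item[(i)] if $\E\sigma^3=0$ and $\sigma$ has a second order Stein coefficient, then
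\[
d_p(n)=n^{1/4+o(1)}\qquad\text{and}\qquad\delta(n)=n^{-1/2+o(1)};
\]
\item[(ii)] if $\E\sigma^3\ne0$, then
\[
d_p(n)=n^{1/2+o(1)}\qquad\text{and}\qquad\delta(n)=n^{-1/4+o(1)}.
\]
\end{enumerate}
\end{thm}

Our couplings depend on $n$, so unlike Theorem \ref{thm:KL} these results do not give an almost sure rate for a single infinite coupling. Also, a discrete scenery with zero third moment, such as the symmetric $\pm1$ scenery, is covered only by the first assertion of Theorem \ref{thm:main}.

The barrier at $n^{1/2}$ has a simple source. If $K$ and $G$ are built from the same Gaussian scenery, their difference is the integral of that scenery against the difference of two local times. This difference has size $n^{1/4}$ at each of about $n^{1/2}$ sites. We instead let the coupling of the sceneries be an orthogonal transformation that depends on the two paths. Optimal couplings of Gaussian vectors are classically of this form \cite{OP}; the work lies in finding one whose error can be bounded.

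A count explains the new exponent. At time scale $m$ the process has $n/m$ increments, and at wavelength $r$ the visited scenery has about $\sqrt n/r$ degrees of freedom. So the scenery at wavelength $r\approx m/\sqrt n$ is rich enough to prescribe all these increments, and it gives each of them variance $mr$. An unwanted term of variance $m$ can then be absorbed at a cost of $m/\sqrt{mr}\approx n^{1/4}$. Absorbing it disturbs the finer time scales, and the telescoping identity \eqref{eq:telescope} is what keeps these disturbances from accumulating.

The walks are coupled by the dyadic method of \cite{KMT}, using the midpoint estimates of Chatterjee \cite{Ch} in the form given by Bhattacharjee and Goldstein \cite{BG}. For non-Gaussian scenery we bound a velocity field along a Gaussian interpolation, as do Ledoux, Nourdin and Peccati \cite{LNP}. The use of Stein's method to exploit a vanishing third moment goes back to Goldstein and Reinert \cite{GR}, and identities of the type \eqref{eq:stein} were used for Wasserstein bounds by Fathi \cite{Fa}.

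Section \ref{sec:local} contains the estimates on local times. In Section \ref{sec:rot} we construct the orthogonal transformation and deduce Theorem \ref{thm:gauss}. Section \ref{sec:main} passes to general sceneries and proves the lower bounds.

\section{Bounds for local times}\label{sec:local}

In this section we prove Theorems \ref{thm:upper} and \ref{thm:lower}. The first bounds the local times of $S$ and $B$, and their difference, at each wavelength. The second shows that the scenery at wavelength $r$ can prescribe the increments at time scales somewhat larger than $r\sqrt n$.

For upper bounds on $d_p(n)$ it is enough to take $n$ a large power of $4$. A \emph{dyadic number} is one of $1,2,4,\ldots$. For a nonnegative random variable $U$ we write $U\prec a$ if $\|U\|_p\le C_{p,\eps}n^\eps a$ for all $p\ge1$ and $\eps>0$, uniformly in all indices on which $U$ and $a$ depend. This relation is preserved by products and by maxima over polynomially many indices. An event has \emph{overwhelming probability} if its complement has probability $O(n^{-A})$ for every $A$. Thus $U\prec a$ implies that $U\le n^\eps a$ with overwhelming probability.

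Let $H$ be the real space $L^2(\R)$, and put $\hat\varphi(\theta)=\int e^{i\theta y}\varphi(y)\,dy$. A \emph{path} is a sequence $A=(A(t))_{t=0}^n$ in $H$ with $A(0)=0$, which we identify with the operator $\varphi\mapsto(\ip{A(t)}{\varphi})_t$. So if $\Phi$ is an operator on $H$, then $A\Phi$ is the path $t\mapsto\Phi^*A(t)$. We put $\|A\|_\infty=\max_t\|A(t)\|$, and $A(J)=A(t)-A(s)$ for an interval $J=[s,t]$ with integer endpoints. For dyadic $m\le n$, let ${\cal D}_m$ be the partition of $[0,n]$ into intervals of length $m$, and define
\[
\Delta_mA:H\to\R^{n/m},\qquad \Delta_mA\,\varphi=(\ip{A(I)}{\varphi})_{I\in{\cal D}_m}.
\]
We call the vectors $A(I)$ the rows of $\Delta_mA$.

The functions $e_x$, $x\in\Z$, with $\hat e_x(\theta)=e^{i\theta x}\mathbf 1(|\theta|\le\pi)$ are orthonormal. The paths of interest are
\[
X(t)=L_t,\qquad Y(t)=\sum_{k<t}e_{S_k},\qquad N=Y-X.
\]
Let $\Theta_1=\{|\theta|>1\}$, and $\Theta_\rho=\{1/\rho<|\theta|\le2/\rho\}$ for dyadic $\rho\ge2$. Let $E_\rho$ and $Q_r$ be the projections onto the frequencies in $\Theta_\rho$ and in $[-1/r,1/r]$. For dyadic $r$ we have $\Id-Q_r=\sum_{\rho\le r}E_\rho$.

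\begin{thm}\label{thm:upper}
There is a coupling of $S$ and $B$ on $[0,n]$ such that, for all $J$ and all dyadic $m\le n$ and $\rho\le n^2$,
\begin{align}
\|(XE_\rho)(J)\|&\prec\sqrt{|J|\rho},&\|\Delta_mXE_\rho\|&\prec\sqrt{m\rho}+\rho n^{1/4},\label{eq:X}\\
\|(NE_\rho)(J)\|&\prec\sqrt{|J|/\rho},&\|\Delta_mNE_\rho\|&\prec\sqrt{m/\rho}+n^{1/4}.\label{eq:N}
\end{align}
\end{thm}

The Fourier transform of $N(J)$ is bounded by $2|J|$, so $\|NQ_{n^2}\|_\infty\le2$ and $\|\Delta_mNQ_{n^2}\|\le2$. Summing \eqref{eq:N} over $\rho$ therefore gives
\begin{equation}\label{eq:Nall}
\|N(J)\|\prec\sqrt{|J|},\qquad\text{and}\qquad\|\Delta_mN\|\prec\sqrt m\quad\text{for }m\ge\sqrt n.
\end{equation}

\begin{thm}\label{thm:lower}
Fix $\eps>0$, and let $r,m$ be dyadic with $n^\eps r\sqrt n\le m\le n$. There is a nonrandom orthogonal projection $\Pi$ such that $\|(X\Pi)(J)\|\prec\sqrt{|J|r}$ for all $J$ and, with overwhelming probability,
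\[
\|(\Delta_mX\Pi)^*z\|^2\ge\frac{c\,mr}{(\log n)^3}\|z\|^2\qquad\text{for all }z\in\R^{n/m},
\]
where $c>0$ is an absolute constant.
\end{thm}

We begin with two oscillatory estimates.

\begin{lem}\label{lem:osc}
(i) If $\beta$ is a Brownian motion or a Brownian bridge on $[0,t]$, and $a$ is a nonrandom complex function, then
\[
\Big\|\int_0^ta(v)e^{i\theta\beta_v}dv\Big\|_p\le C_p\sup|a|\,\frac{\sqrt t}{|\theta|}.
\]
(ii) Let $b,q\ge1$ be integers. Suppose that $0<|\theta|\le1$, or that $b=1$ and $0<|\theta|\le\pi$. With $\kappa=\min(1,|\theta|\sqrt b)$,
\[
\Big\|\sum_{j<q}e^{i\theta S_{jb}}\Big\|_p\le C_p\frac{\sqrt q}{\kappa}.
\]
\end{lem}

\begin{proof}
For Brownian motion and $p=2q$, expand the moment and order the times as $0=v_0<v_1<\cdots<v_{2q}$. The expectation of the exponential factor is $\prod_j\exp(-\theta^2c_j^2(v_j-v_{j-1})/2)$, where $c_j$ is a sum of $2q-j+1$ signs. Hence $c_j^2\ge1$ for even $j$, and the moment is at most $(2q)!\sup|a|^{2q}\,t^q(2/\theta^2)^q$. On $[0,t/2]$ the law of the bridge has density at most $\sqrt2$ with respect to Wiener measure. The other half follows by time reversal.

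For (ii), put $\lambda=\cos^b\theta$, so that $1-\lambda\ge c\kappa^2$. Then
\[
(1-\lambda)\sum_{j<q}e^{i\theta S_{jb}}=1-e^{i\theta S_{qb}}+\sum_{j<q}\big(e^{i\theta S_{(j+1)b}}-\lambda e^{i\theta S_{jb}}\big).
\]
The last summands are martingale differences with $L^p$ norm at most $C_p\kappa$, and $\|1-e^{i\theta S_{qb}}\|_p\le C_p\kappa\sqrt q$. Burkholder's inequality gives the claim.
\end{proof}

The next lemma turns pointwise Fourier bounds into a bound on an operator norm. We use the noncommutative Burkholder inequality of Junge and Xu \cite[Theorem 5.1]{JX}. It states that if $p\ge2$ and $d_j$ are martingale differences with values in the Schatten class ${\cal S}_p$, then
\begin{equation}\label{eq:JX}
\E\Big\|\sum_jd_j\Big\|_{{\cal S}_p}^p\le C_p\Big(\sum_j\E\|d_j\|_{{\cal S}_p}^p+\E\Big\|\sum_j\E_{j-1}d_jd_j^*\Big\|_{{\cal S}_{p/2}}^{p/2}+\E\Big\|\sum_j\E_{j-1}d_j^*d_j\Big\|_{{\cal S}_{p/2}}^{p/2}\Big),
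\end{equation}
where $\E_{j-1}$ is conditional expectation given the past.

\begin{lem}\label{lem:translate}
Let $(U_j,F_j)$, $0\le j<n/m$, be i.i.d.\ in $\R\times H$. Suppose that $U_0$ is distributed as $B_m$, or that it is distributed as $S_m$ and $\hat F_0$ is supported in $[-\pi,\pi]$. Put $P_j=U_0+\cdots+U_{j-1}$ and $v_j=F_j(\cdot-P_j)$. If
\[
\|F_0\|\prec\alpha\qquad\text{and}\qquad\E|\hat F_0(\theta)|^2\le\gamma^2m\quad\text{for all }\theta,
\]
then the operator $V$ with rows $v_j$ satisfies $\|V\|\prec\alpha+\gamma n^{1/4}$.
\end{lem}

\begin{proof}
Partition $\R$ into intervals of length $\sqrt m$. From any starting point, the walk $P$ visits a given interval at most $C\sqrt{n/m}$ times on average. By the Markov property, the $p$th moment of the number of visits is at most $C_p(n/m)^{p/2}$ times the probability that the interval is hit. At most $n$ intervals are hit, so the largest number of visits is $\prec\sqrt{n/m}$. The density or mass function $p_m$ of $U_0$ satisfies $p_m(y)\le Cm^{-1/2}e^{-y^2/(Cm)}$. Therefore
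\[
w:=\sup_x\sum_{j\ge1}p_m(x-P_{j-1})\prec\sqrt n/m.
\]

The row $v_0$ contributes $\prec\alpha$, and we treat the odd and the even $j\ge1$ separately. Let ${\cal F}_j$ be generated by the pairs $(U_l,F_l)$ with $l\le j-2$. Then $v_{j-2}$ and $P_{j-1}$ are ${\cal F}_j$-measurable, while $U_{j-1}$, $F_j$ and ${\cal F}_j$ are independent. Put $\Gamma=\sum_j\E[v_jv_j^*\mid{\cal F}_j]$. By Plancherel's theorem,
\[
\ip{\varphi}{\Gamma\varphi}\le w\,\E\int\ip{F_0(\cdot-x)}{\varphi}^2dx=\frac w{2\pi}\int\E|\hat F_0|^2\,|\hat\varphi|^2\,d\theta\le w\gamma^2m\|\varphi\|^2.
\]
In the lattice case the integral in $x$ is a sum over $\Z$, and the equality holds by the assumption on the support. Thus $\|\Gamma\|\prec\gamma^2\sqrt n$, and also $\operatorname{tr}\Gamma\prec n\alpha^2$.

Apply \eqref{eq:JX} along one parity class, taking for $d_j$ the operator whose only nonzero row is the $j$th, equal to $v_j$ times an independent random sign. The signs do not change the singular values of the sum. The $p$th roots of the first two terms on the right are $\prec n^{1/p}\alpha$. The third term is at most $\E[\|\Gamma\|^{p/2-1}\operatorname{tr}\Gamma]$, so its $p$th root is $\prec n^{1/p}(\alpha+\gamma n^{1/4})$. Since $p$ is arbitrary, the lemma follows.
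\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:upper}:} Every $J$ is a union of $O(\log n)$ dyadic intervals, so for the left hand bounds it suffices to estimate the rows of $\Delta_m$ for all $m$.

\smallskip
\noindent\textit{1. The two local times.} The rows of $\Delta_mXE_\rho$ have the form in Lemma \ref{lem:translate}, with
\[
\hat F_0(\theta)=\mathbf 1_{\Theta_\rho}(\theta)\int_0^me^{i\theta B_t}dt.
\]
By Lemma \ref{lem:osc}(i) and Minkowski's inequality we may take $\alpha=\sqrt{m\rho}$ and $\gamma=C\rho$. This proves \eqref{eq:X}. The same bounds hold, uniformly in $l\ge0$, for the operator $V_l$ obtained by inserting the weight $(t/m)^l$ in this integral. By Lemma \ref{lem:osc}(ii) they also hold with $Y$ in place of $X$. In particular \eqref{eq:N} holds up to a factor $\rho$, so it suffices to prove it for $\rho>n^\eta$, with $\eta>0$ fixed and arbitrary.

\smallskip
\noindent\textit{2. The coupling.} We use the following facts, which are Theorems 2.1 and 2.2 of \cite{BG} for $\pm1$ variables; see also Theorems 3.1 and 3.2 of \cite{Ch}. There are universal $c,\theta_0>0$ such that $S_n$ can be coupled to $Z\sim{\cal N}(0,n)$ with $\E e^{\theta_0|S_n-Z|}\le8$. For even $b$, the law of $S_{b/2}-a/2$ given $S_b=a$ can be coupled to ${\cal N}(0,b/4)$ so that the difference $\zeta$ satisfies
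\[
\E e^{\theta|\zeta|}\le\exp(3+c\theta^2a^2/b)\qquad\text{for }\theta\le\theta_0.
\]

Sample $(S_n,Z)$, and then go through the dyadic subintervals $I$ of $[0,n]$ from long to short. For each, sample $Z_I\sim{\cal N}(0,|I|/4)$ independently of everything so far. If $|I|\ge2$, let $M_I$ denote the value of $S$ at the midpoint of $I$ minus the average of its values at the endpoints. Sample $M_I$ given $Z_I$ from the second coupling, with $a$ the increment of $S$ over $I$. This produces a simple random walk $S$, and $\|M_I-Z_I\|_p\le C_p$.

Let $\Lambda_I$ be the tent function of height one on $I$. For dyadic $b\le n$ put
\[
B_t=\frac{t}{n}Z+\sum_IZ_I\Lambda_I(t),\qquad B^b_t=\frac tnS_n+\sum_{|I|>b}M_I\Lambda_I(t)+\sum_{|I|\le b}Z_I\Lambda_I(t),
\]
and put $B^{1/2}_t=S_{\lfloor t\rfloor}$. Then $B$ is a Brownian motion, by L\'evy's construction, and $B^b$ agrees with $S$ at the multiples of $b$. Let $X^b$ be the path whose value at $t$ has Fourier transform $\mathbf 1_{\Theta_\rho}(\theta)\int_0^t\exp(i\theta B^b_v)\,dv$. Since $\Theta_\rho\subset[-1,1]$,
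\begin{equation}\label{eq:chain}
NE_\rho=\sum_{b=1,2,4,\ldots,m}(X^{b/2}-X^b)+(X^m-XE_\rho).
\end{equation}

\noindent\textit{3. The terms with $b\le m$.} For $I=[jb,(j+1)b]$ let
\[
f_j(\theta)=e^{-i\theta S_{jb}}\int_I\big(\exp(i\theta B^{b/2}_t)-\exp(i\theta B^b_t)\big)dt.
\]
By construction the pairs $(S_{(j+1)b}-S_{jb},f_j)$ are i.i.d. We claim that
\[
\|f_j(\theta)\|_p\le C_p\min(|\theta|b,\sqrt b)=C_p\kappa\sqrt b\qquad\text{for }|\theta|\le1.
\]
For $b=1$ this is clear. For $b\ge2$ we have $B^{b/2}-B^b=(M_I-Z_I)\Lambda_I$ on $I$, which gives the bound $C_p|\theta|b$. Given $M_I$, $Z_I$ and the increment of $S$ over $I$, the process $B^b-S_{jb}$ on each half of $I$ is an affine function plus a Brownian bridge. Lemma \ref{lem:osc}(i), with $\sup|a|\le|\theta||M_I-Z_I|$, gives the bound $C_p\sqrt b$.

The rows of $\Delta_m(X^{b/2}-X^b)$ have the form in Lemma \ref{lem:translate}, where on $\Theta_\rho$
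\[
\hat F_0(\theta)=\sum_{j<m/b}e^{i\theta S_{jb}}\big(f_j(\theta)-\E f_0(\theta)\big)+\E f_0(\theta)\sum_{j<m/b}e^{i\theta S_{jb}}.
\]
The first sum is a martingale, and the second is bounded in Lemma \ref{lem:osc}(ii). Together they give $\|\hat F_0(\theta)\|_p\le C_p\sqrt m$. We may thus take $\alpha=\sqrt{m/\rho}$ and $\gamma=C$, which yields the bounds in \eqref{eq:N} for this term.

\smallskip
\noindent\textit{4. The last term.} The function $d=B^m-B$ is affine on each $I\in{\cal D}_m$, and $d_*=\max|d|\prec1$. On $I$ write $d=p_I+q_I\tau$, where $\tau\in[0,1]$ is the relative position in $I$. Then $|p_I|+|q_I|\le3d_*$, and on $\Theta_\rho$ the row with index $I$ has Fourier transform
\[
\sum_{k\ge1}\frac{(i\theta)^k}{k!}\sum_{l=0}^k\binom klp_I^{k-l}q_I^l\int_I\tau^le^{i\theta B_t}dt.
\]
The integrals are the transforms of the rows of $V_l$, and $|\theta|\le2/\rho$. On the event $6d_*\le\rho$ it follows that
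\[
\|\Delta_m(X^m-XE_\rho)\|\le\frac{6d_*}\rho\sum_{k\ge1}\frac1{k!}\sum_{l\le k}\|V_l\|\prec\sqrt{m/\rho}+n^{1/4}.
\]
In the same way each row has norm $\prec\sqrt{m/\rho}$. The event has overwhelming probability because $\rho>n^\eta$, and off it the operator norm is at most $Cn$. Summing the $O(\log n)$ terms of \eqref{eq:chain} proves \eqref{eq:N}. \qed

\medskip
We turn to Theorem \ref{thm:lower}. Fix a smooth odd function $\psi$, supported in $[-1,1]$, with $\|\psi\|=1$, that is linear with nonzero slope on $[-1/2,1/2]$. Put $\psi_{x,r}(y)=r^{-1/2}\psi((y-x)/r)$. Let $\xi_n(x)$ be the number of $k<n$ with $S_k=x$. We use the standard bounds $\max_x\xi_n(x)\prec\sqrt n$ and $\sup_xL_n(x)\prec\sqrt n$.

\begin{lem}\label{lem:column}
If $r\ge1$ and $m\ge r\sqrt n$, then
\[
\|\Delta_mX\psi_{x,r}\|^2\prec r^2\sqrt n\qquad\text{and}\qquad\|\Delta_mY(\Id-Q_r)e_x\|^2\prec r\sqrt n.
\]
\end{lem}

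\begin{proof}
Since $\int\psi=0$, we can write $\psi_{x,r}=u''/2$ with $\sup u^2\le Cr^3$ and $\|u'\|^2\le Cr^2$. By It\^o's formula, $\int_I\psi_{x,r}(B_t)\,dt$ is the increment of $u(B)$ over $I$ minus $\int_Iu'(B)\,dB$. The vector of these stochastic integrals is the final value of a martingale in $\R^{n/m}$, whose quadratic variation is at most $\|u'\|^2\sup_xL_n(x)$. The Burkholder--Davis--Gundy inequality in Hilbert space gives
\[
\|\Delta_mX\psi_{x,r}\|^2\prec\sqrt n\,\|u'\|^2+(n/m)\sup u^2\le Cr^2\sqrt n.
\]

For the second bound, define on $\Z$
\[
u(y)=\frac1{2\pi}\int_{1/r<|\theta|\le\pi}\frac{e^{i\theta(x-y)}}{\cos\theta-1}\,d\theta,\qquad u'(y)=\frac{u(y+1)-u(y-1)}2.
\]
Then $\sup u^2\le Cr^2$ and $\sum_yu'(y)^2\le Cr$. Moreover
\[
\ip{e_{S_k}}{(\Id-Q_r)e_x}=u(S_{k+1})-u(S_k)-u'(S_k)(S_{k+1}-S_k),
\]
so the same argument applies.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:lower}:} Let $\ell=\lceil\log n\rceil$, and let $x$ range over the points of $10\ell r\Z$ in $[-n,n]$. The functions $\psi_{x,r}$ are orthonormal, and we let $\Pi$ project onto their span.

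Since $\int\psi=0$, Poincar\'e's inequality gives $\|\Pi\varphi\|\le Cr\|\varphi'\|$. Applying this to $Q_r\varphi$, we obtain
\[
\|\Pi\varphi\|^2\le C\int|\hat\varphi(\theta)|^2\min(1,r^2\theta^2)\,d\theta.
\]
With Lemma \ref{lem:osc}(i), this yields $\|(X\Pi)(J)\|^2\prec|J|r$.

Put $c_x=\Delta_mX\psi_{x,r}\in\R^{n/m}$. We must bound the least eigenvalue of $\sum_xc_xc_x^*$. The hypothesis implies $m/r^2\ge n^{2\eps}$. On each $J\in{\cal D}_{r^2}$ write $B=h_J+\beta_J$, with $h_J$ affine and $\beta_J$ a Brownian bridge. Let ${\cal G}$ be generated by all the $h_J$ and all the unordered pairs $\{\beta_J,-\beta_J\}$. Given ${\cal G}$, the signs of the bridges are independent and symmetric.

Consider the event in ${\cal G}$ on which, for every $J$, the oscillation of $h_J$ and $\sup|\beta_J|$ are at most $\ell r$, and $\sup|h_J|\le n/2$. It has overwhelming probability. On this event the two paths $h_J\pm\beta_J$ together meet the support of at most one $\psi_{x,r}$. Hence different vectors $c_x$ depend on disjoint sets of signs, and they are conditionally independent. The conditional covariance of $c_x$ is diagonal, with entries
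\[
\sum_{J\subset I}b_{x,J}^2\quad(I\in{\cal D}_m),\qquad b_{x,J}=\frac12\int_J\big(\psi_{x,r}(h_J+\beta_J)-\psi_{x,r}(h_J-\beta_J)\big)dt.
\]

Call $J$ favorable if $B$ starts on $J$ within $r/8$ of $10\ell r\Z$, the oscillation of $h_J$ and $\sup|\beta_J|$ are at most $r/8$, and $|\int_J\beta_J|\ge c_1r^3$. Here $c_1$ is a small absolute constant. Since $\psi$ is linear near zero, a favorable $J$ has $b_{x,J}^2\ge cr^3$ for some $x$. Given the path up to $\ell^2r^2$ time units before $J$, the interval $J$ is favorable with probability at least $c/\ell$. So the number of favorable $J\subset I$ dominates a binomial variable with $\lfloor m/(r^2(\ell^2+1))\rfloor$ trials and success probability $c/\ell$. It follows that, with overwhelming probability,
\begin{equation}\label{eq:mean}
\sum_x\E[c_xc_x^*\mid{\cal G}]\succeq c\,mr\ell^{-3}\,\Id.
\end{equation}

Let $R=n^{\eps/2}r^2\sqrt n$, so that $R\le n^{-\eps/2}mr$. By Lemma \ref{lem:column}, $\sum_x\E[\|c_x\|^2\mathbf 1(\|c_x\|^2>R)]$ decays faster than every power of $n$. By Markov's inequality, \eqref{eq:mean} therefore remains true with overwhelming probability, with a smaller $c$, when $c_x$ is replaced by $c_x\mathbf 1(\|c_x\|^2\le R)$.

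We now use the matrix Chernoff inequality \cite[Theorem 1.1]{Tr}. For a sum of independent positive semidefinite matrices of order $q$ and norm at most $R$, whose mean has least eigenvalue $\mu$, the least eigenvalue of the sum is below $\mu/2$ with probability at most $qe^{-\mu/(8R)}$. We apply it conditionally on ${\cal G}$ to the truncated vectors. As $q\le n$ and $\mu/R\ge cn^{\eps/2}\ell^{-3}$, the theorem follows. \qed

\section{The Rotation Step}\label{sec:rot}

In this section we prove Theorem \ref{thm:rot}, and use it to obtain Theorem \ref{thm:gauss}. Fix $0<\eps<1/20$, and let $D$ be the dyadic number with $n^\eps\le D<2n^\eps$. Define
\begin{equation}\label{eq:levels}
m_k=2^{-k}n,\qquad r_k=\frac{m_k}{D\sqrt n},\qquad 0\le k\le k_*,
\end{equation}
where $k_*$ is determined by $r_{k_*}=D^5$. From now on $\Delta_k$ stands for $\Delta_{m_k}$. Let $\Pi_k$ be the projection that Theorem \ref{thm:lower} provides for $(r_k,m_k)$.

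Couple $S$ and $B$ as in Theorem \ref{thm:upper}. Let ${\cal E}$ be the event on which:
\begin{itemize}
\item the bounds \eqref{eq:X}, \eqref{eq:N}, \eqref{eq:Nall} and $\max_x\xi_n(x)\prec\sqrt n$, the bounds on $(X\Pi_k)(J)$, and the second bound of Lemma \ref{lem:column} for each $(r_k,m_k)$ and $|x|\le n$, all hold with ``$\prec$'' replaced by ``$\le D\,\cdot$'';
\item $\|(\Delta_kX\Pi_k)^*z\|\ge D^{-1}\sqrt{m_kr_k}\,\|z\|$ for all $k$ and $z$.
\end{itemize}
This event has overwhelming probability. On ${\cal E}$ we write $a\lesssim b$ if $a\le CD^{c_0}b$, where $c_0$ is an absolute constant and $C$ may depend on $\eps$, $p$ and the law of $\sigma$. Factors of $\log n$ are absorbed by this notation, and $m_k/r_k\lesssim\sqrt n$.

\begin{thm}\label{thm:rot}
On ${\cal E}$ there is an orthogonal operator $O$ on $H$, depending measurably on $(S,B)$, such that $\|YO-X\|_\infty\lesssim n^{1/4}$.
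\end{thm}

For $0\le s\le1$ put $X_s=X+sN$, and let $V=\Delta_kX_s\Pi_k$. Since $r_k\ge D^5$, the bound \eqref{eq:Nall} gives
\[
\|V^*z\|\ge\big(D^{-1}\sqrt{m_kr_k}-D\sqrt{m_k}\big)\|z\|\ge(2D)^{-1}\sqrt{m_kr_k}\,\|z\|.
\]
Hence $R_k=V^*(VV^*)^{-1}$ is well defined and continuous in $s$, and
\begin{equation}\label{eq:R}
\Delta_kX_sR_k=\Id,\qquad\Pi_kR_k=R_k,\qquad\|R_k\|\lesssim(m_kr_k)^{-1/2}.
\end{equation}
The operator $R_k$ finds a scenery that produces prescribed increments at level $k$. The next lemma controls what this scenery does between the grid points.

\begin{lem}\label{lem:absorb}
Let $A$ be a path with $\|A(J)\|\lesssim\alpha\sqrt{|J|}$ for all $J$, and $\|\Delta_kA\|\lesssim\alpha\sqrt{m_k}$. Then $\Psi=R_k\Delta_kA$ satisfies
\[
\|\Psi\|\lesssim\alpha/\sqrt{r_k}\qquad\text{and}\qquad\|A-X_s\Psi\|_\infty\lesssim\alpha\sqrt{m_k}.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:R}. So does $\Delta_k(A-X_s\Psi)=0$, which means that $A-X_s\Psi$ vanishes at the multiples of $m_k$. Its value at any time is thus an increment over some $J$ with $|J|\le m_k$. This increment has norm at most $\|A(J)\|+\|\Psi\|\,\|(X_s\Pi_k)(J)\|$. Finally,
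\[
\|(X_s\Pi_k)(J)\|\le\|(X\Pi_k)(J)\|+\|N(J)\|\lesssim\sqrt{m_kr_k}.\qedhere
\]
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:rot}:} It suffices to construct skew-adjoint operators $\Omega(s)$, norm continuous in $s$, with
\begin{equation}\label{eq:goal}
\|N+X_s\Omega(s)\|_\infty\lesssim n^{1/4}.
\end{equation}
Indeed, the solution of $O'(s)=\Omega(s)O(s)$ with $O(0)=\Id$ is orthogonal, and
\[
\frac d{ds}\big(X_sO(s)\big)=(N+X_s\Omega(s))O(s).
\]
Integration over $[0,1]$ then gives the theorem with $O=O(1)$.

Recall that $\|NQ_{n^2}\|_\infty\le2$. For $r_0<\rho\le n^2$, the bound \eqref{eq:N} gives $\|NE_\rho\|_\infty\lesssim\sqrt{n/r_0}\lesssim n^{1/4}$. So \eqref{eq:goal} will hold with $\Omega=\sum_\rho\Omega_\rho$ once we find, for each dyadic $\rho\le r_0$, a skew-adjoint $\Omega_\rho$ such that $\|NE_\rho+X_s\Omega_\rho\|_\infty\lesssim n^{1/4}$.

Fix $\rho$, and let $j$ be the last level with $r_j\ge\rho$. Then $r_j=\max(\rho,D^5)$, so that $m_j\lesssim\rho\sqrt n$. For $0\le k\le j$ define
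\[
\Psi_k=R_k\Delta_kNE_\rho,\qquad\Phi_k=R_k\Delta_kX_sE_\rho,
\]
and put $\Psi_{-1}=0$ and $\Phi_{j+1}=E_\rho$. For these $k$ we have $m_k\ge\rho\sqrt n$. Hence, by \eqref{eq:X} and \eqref{eq:N}, Lemma \ref{lem:absorb} applies to $NE_\rho$ with $\alpha=\rho^{-1/2}$, and to $X_sE_\rho$ with $\alpha=\rho^{1/2}$. It gives
\begin{align*}
\|\Psi_k\|&\lesssim(\rho r_k)^{-1/2},&\|NE_\rho-X_s\Psi_k\|_\infty&\lesssim(m_k/\rho)^{1/2},\\
\|\Phi_k\|&\lesssim(\rho/r_k)^{1/2},&\|X_sE_\rho-X_s\Phi_k\|_\infty&\lesssim(m_k\rho)^{1/2}.
\end{align*}
Subtract the right hand bounds at consecutive levels, using $\|NE_\rho\|_\infty\lesssim(m_0/\rho)^{1/2}$ for $\Psi_{-1}$ and $X_sE_\rho-X_s\Phi_{j+1}=0$ for $\Phi_{j+1}$. For $0\le k\le j$ we obtain
\[
\|X_s(\Psi_k-\Psi_{k-1})\|_\infty\lesssim(m_k/\rho)^{1/2},\qquad\|X_s(\Phi_{k+1}-\Phi_k)\|_\infty\lesssim(m_k\rho)^{1/2}.
\]

Since $\Psi_jE_\rho=\Psi_j$, summation by parts gives
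\begin{equation}\label{eq:telescope}
\Psi_j=\Psi_j\Phi_{j+1}^*=\sum_{k=0}^j\Big((\Psi_k-\Psi_{k-1})\Phi_k^*+\Psi_k(\Phi_{k+1}-\Phi_k)^*\Big).
\end{equation}
Define
\[
\Omega_\rho=\sum_{k=0}^j\Big((\Phi_{k+1}-\Phi_k)\Psi_k^*-\Psi_k(\Phi_{k+1}-\Phi_k)^*\Big).
\]
This operator is skew-adjoint and continuous in $s$. By \eqref{eq:telescope},
\[
NE_\rho+X_s\Omega_\rho=(NE_\rho-X_s\Psi_j)+\sum_{k=0}^j\Big(X_s(\Psi_k-\Psi_{k-1})\Phi_k^*+X_s(\Phi_{k+1}-\Phi_k)\Psi_k^*\Big).
\]
The first term has norm $\lesssim(m_j/\rho)^{1/2}\lesssim n^{1/4}$. As $\|A\Phi\|_\infty\le\|A\|_\infty\|\Phi\|$, both products in the $k$th summand have norm $\lesssim(m_k/r_k)^{1/2}\lesssim n^{1/4}$. This proves \eqref{eq:goal}. All the operators are given by explicit formulas, so $O$ is measurable. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{thm:gauss}:} Put $O=\Id$ off ${\cal E}$. Let $W$ be a white noise independent of $(S,B)$, and write $W(\varphi)=\int\varphi\,dW$. Set
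\[
G_t=W(L_t),\qquad\sigma_x=W(O^*e_x).
\]
Given $(S,B)$, the $\sigma_x$ are i.i.d.\ standard normal. They are therefore independent of $S$, and both $K$ and $G$ have the required laws.

At integer times $K_t-G_t=W((YO-X)(t))$. Given $(S,B)$, this is a centered normal variable. Its standard deviation is $\lesssim n^{1/4}$ on ${\cal E}$, and $\prec n$ in any case. Since ${\cal E}$ has overwhelming probability,
\[
\max_{t=0,\ldots,n}|K_t-G_t|\prec D^{c_0}n^{1/4}.
\]
The oscillations of $K$ and $G$ on unit intervals are $\prec1$. For $G$ this follows from $\E|G_t-G_s|^p=C_p|t-s|^{3p/4}$ and Kolmogorov's criterion. As $\eps$ is arbitrary, the proof is complete. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first compare a general scenery with a Gaussian one, and then prove the lower bounds. Throughout, $\sigma$ has an exponential moment. Let $K^g$ denote random walk in a standard normal scenery $(g_x)$.

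\begin{lem}\label{lem:replace}
For all $p\ge1$ and $\eps>0$, the processes $K$ and $K^g$ can be coupled so that
\[
\Big\|\max_{t\le n}|K_t-K^g_t|\Big\|_p\le Cn^{\chi+\eps},
\]
with $\chi=1/2$. If $\E\sigma^3=0$ and $\sigma$ has a second order Stein coefficient, the same holds with $\chi=1/4$.
\end{lem}

\begin{proof}
\textit{1. General sceneries.} By \cite{KMT}, applied on each side of the origin, we can couple the sceneries so that all partial sums of $h_x=\sigma_x-g_x$ over $|x|\le n$ are $\prec1$. We use the same independent walk for both processes. Solve
\[
\tfrac12(u(x+1)+u(x-1))-u(x)=h_x,\qquad u(0)=u(1)=0.
\]
The increments of $u$ are twice partial sums of $h$, up to sign, so they are $\prec1$. Given the sceneries, $K_t-K_t^g-u(S_t)$ is a martingale with increments bounded by those of $u$. Both this martingale and $u(S_t)$ are $\prec\sqrt n$, which proves the first claim.

\smallskip
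\noindent\textit{2. Approximating the columns of $Y$.} For the second claim we fix $(S,B)\in{\cal E}$, and use the operators $R_k$ of Section \ref{sec:rot} with $s=1$. The index $x$ ranges over the sites visited by $S$ before time $n$. Put
\[
\Xi_k=Q_{r_k}+R_k\Delta_kY(\Id-Q_{r_k}),\qquad0\le k\le k_*.
\]
Set $\Xi_{-1}=0$ and $\Xi_{k_*+1}=\Id$, and let $m_{k_*+1}=m_{k_*}$ and $r_{k_*+1}=r_{k_*}$.

By \eqref{eq:X} and \eqref{eq:N}, Lemma \ref{lem:absorb} applies to $A=Y(\Id-Q_{r_k})$ with $\alpha=\sqrt{r_k}$. It gives $\|Y-Y\Xi_k\|_\infty\lesssim\sqrt{m_kr_k}$. Also $\|Y\|_\infty^2\le n\max_x\xi_n(x)\lesssim m_0r_0$. Let $a_{x,k}=Y\Xi_ke_x$, regarded as a vector indexed by $t=1,\ldots,n$. Bessel's inequality shows that
\begin{equation}\label{eq:a}
\sum_x\big(a_{x,k}(t)-a_{x,k-1}(t)\big)^2\lesssim m_kr_k\qquad\text{for all }t\text{ and }0\le k\le k_*+1.
\end{equation}
By \eqref{eq:R} and Lemma \ref{lem:column},
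\begin{equation}\label{eq:lev}
\|\Xi_ke_x\|\lesssim r_k^{-1/2}+\Big(\frac{r_k\sqrt n}{m_kr_k}\Big)^{1/2}\lesssim r_k^{-1/2}.
\end{equation}
This remains true for $k=k_*+1$, since $r_{k_*}=D^5$.

\smallskip
\noindent\textit{3. Interpolation.} Let $(\sigma_x,T_x)$ be independent copies of $(\sigma,T)$. Applying \eqref{eq:stein} to smooth truncations of $f(y)=y^2$ gives $2\E T=\E\sigma^3=0$. Let $W$ be an independent white noise, let $g_x=W(e_x)$, and define
\[
y_s=\sum_x\big(\sqrt{1-s}\,\sigma_x+\sqrt s\,g_x\big)Ye_x\in\R^n,\qquad0\le s\le1.
\]
Then $y_0$ and $y_1$ are the values of $K$ and $K^g$ at integer times. Write $\partial_a$ for the derivative in the direction $a$. For $F\in C_c^\infty(\R^n)$ and $0<s<1$, Gaussian integration by parts and \eqref{eq:stein} give
\[
\frac d{ds}\E F(y_s)=-\frac{\sqrt{1-s}}2\sum_x\E\big[T_x\,\partial_{Ye_x}^3F(y_s)\big],
\]
as the second derivatives cancel. Since $a_{x,-1}=0$ and $a_{x,k_*+1}=Ye_x$,
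\[
\partial_{Ye_x}^3=\sum_{k=0}^{k_*+1}\partial_{a_{x,k}-a_{x,k-1}}\big(\partial_{a_{x,k}}^2+\partial_{a_{x,k}}\partial_{a_{x,k-1}}+\partial_{a_{x,k-1}}^2\big).
\]
For $\varphi,\varphi'\in H$ let $[\varphi,\varphi']=W(\varphi)W(\varphi')-\ip\varphi{\varphi'}$. Integrating by parts twice with respect to $W$, for any test function $F_1$,
\[
\E\big[T_x\,\partial_{Y\varphi}\partial_{Y\varphi'}F_1(y_s)\big]=s^{-1}\E\big[T_x\,[\varphi,\varphi']\,F_1(y_s)\big].
\]
Put
\[
q_{x,k}=[\Xi_ke_x,\Xi_ke_x]+[\Xi_ke_x,\Xi_{k-1}e_x]+[\Xi_{k-1}e_x,\Xi_{k-1}e_x].
\]
Combining these formulas, we arrive at
\begin{equation}\label{eq:cont}
\frac d{ds}\E F(y_s)=\E\ip{\nabla F(y_s)}{v_s},\qquad v_s=-\frac{\sqrt{1-s}}{2s}\sum_k\sum_xT_x\,q_{x,k}\,(a_{x,k}-a_{x,k-1}).
\end{equation}

We may assume that $p\ge1/\eps$, with $\eps$ as in \eqref{eq:levels}. By \eqref{eq:lev}, $\|q_{x,k}\|_p\lesssim1/r_k$. Given $W$, the summands over $x$ in $v_s$ are independent and have mean zero. The Marcinkiewicz--Zygmund and Minkowski inequalities, with \eqref{eq:a}, therefore give
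\[
\|v_s(t)\|_p\lesssim\frac1s\sum_k\frac{\sqrt{m_kr_k}}{r_k}\lesssim\frac{n^{1/4}}s.
\]
The same bound holds for $\max_t|v_s(t)|$, because $n^{1/p}\le D$.

Equation \eqref{eq:cont} says that the laws of $y_s$ solve the continuity equation with velocity field $\bar v_s(y)=\E[v_s\mid y_s=y]$. On $[n^{-2},1]$ this field is $p$th power integrable. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is then a random absolutely continuous curve $\gamma$ such that $\gamma_s$ has the law of $y_s$ for each $s$, and $\gamma_s'=\bar v_s(\gamma_s)$ for almost every $s$. By Jensen's inequality,
\[
\Big\|\max_t|\gamma_1(t)-\gamma_{n^{-2}}(t)|\Big\|_p\le\int_{n^{-2}}^1\Big\|\max_t|v_s(t)|\Big\|_p\,ds\lesssim n^{1/4}.
\]
Each coordinate of $y_{n^{-2}}-y_0$ has $L^p$ norm at most $C_pn^{-1}\|Y\|_\infty\le C_p$.

So for $(S,B)\in{\cal E}$, the conditional laws of $K$ and $K^g$ are at $L^p$ Wasserstein distance $\lesssim n^{1/4}$ in the uniform norm. Off ${\cal E}$ this distance is at most $C_pn^2$. The $p$th power of the Wasserstein distance is jointly convex, so averaging over $(S,B)$ and taking $\eps$ small proves the second claim.
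\end{proof}

\begin{lem}\label{lem:necessary}
Let $U=\min(\max_{t\le n}|K_t-G_t|,n^{3/4})$. Uniformly over all couplings, $\E U\ge n^{1/4-o(1)}$. If $\E\sigma^3\ne0$, then $\E U\ge n^{1/2-o(1)}$.
\end{lem}

\begin{proof}
We may take $n=2q$ even. We have $|G_n|\prec n^{3/4}$ by scaling, and $|K_n|\prec n^{3/4}$ because $\sum_x\xi_n(x)^2\prec n^{3/2}$. On the event that $|K_n|$ and $|G_n|$ are both at most $n^{3/4+\eps}$, we have $|K_n-G_n|\le2n^\eps U$. Hence
\begin{equation}\label{eq:mom}
|\E K_n^j-\E G_n^j|\le Cn^{3(j-1)/4+j\eps}\,\E U+C,\qquad j=2,3.
\end{equation}

The generating function of the numbers $P(S_{2k}=0)$ is $(1-z)^{-1/2}$. So $\sum_{k<q}(q-k)P(S_{2k}=0)$ is the coefficient of $z^q$ in $z(1-z)^{-5/2}$, which is $q^{3/2}/\Gamma(5/2)+O(\sqrt q)$. Therefore
\[
\E K_n^2=\sum_{i,j<n}P(S_i=S_j)=4\sum_{k<q}(q-k)P(S_{2k}=0)-n=\frac{8n^{3/2}}{3\sqrt{2\pi}}-n+O(\sqrt n),
\]
whereas
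\[
\E G_n^2=\int_0^n\!\!\int_0^n\frac{ds\,dt}{\sqrt{2\pi|t-s|}}=\frac{8n^{3/2}}{3\sqrt{2\pi}}.
\]
The first claim follows from \eqref{eq:mom} with $j=2$.

Next, $\E G_n^3=0$ and $\E K_n^3=\E\sigma^3\,\E\sum_x\xi_n(x)^3$. If ${\cal R}$ is the number of sites visited before time $n$, H\"older's inequality gives $\sum_x\xi_n(x)^3\ge n^3/{\cal R}^2$. Since $\E{\cal R}\le C\sqrt n$, Jensen's inequality yields $|\E K_n^3|\ge c|\E\sigma^3|n^2$. The second claim follows from \eqref{eq:mom} with $j=3$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:main}:} The upper bounds on $d_p(n)$ follow from Theorem \ref{thm:gauss}, Lemma \ref{lem:replace} and the triangle inequality for the Wasserstein distance. The lower bounds follow from Lemma \ref{lem:necessary}.

Let $\chi=1/4$ in case (i) and $\chi=1/2$ in case (ii). Markov's inequality, with $p$ large, gives a coupling whose error exceeds $n^{\chi+\eps}$ with probability $O(1/n)$. Since $(n^{-3/4}G_{nt})_t$ has the law of $G$, we get $\delta(n)\le n^{\chi-3/4+o(1)}$. Conversely, Strassen's theorem provides a coupling whose error exceeds $2n^{3/4}\delta(n)$ with probability at most $2\delta(n)$. For this coupling $\E U\le4n^{3/4}\delta(n)$, and Lemma \ref{lem:necessary} gives $\delta(n)\ge n^{\chi-3/4-o(1)}$. \qed

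\medskip
It remains to verify the examples given after \eqref{eq:stein}.

\begin{lem}\label{lem:exist}
Suppose that $\sigma$ has a density $\varrho$ which is log-concave, or which lies between two positive constants on a bounded interval and vanishes outside it. Then $\sigma$ has a second order Stein coefficient.
\end{lem}

\begin{proof}
Since $\E\sigma=0$ and $\E\sigma^2=1$, we can define
\[
k(y)=\int_y^\infty(z(z-y)-1)\varrho(z)\,dz=-\int_{-\infty}^y(z(z-y)-1)\varrho(z)\,dz.
\]
This function vanishes outside the support of $\varrho$. Fubini's theorem gives $\int f''k=\E[\sigma f(\sigma)-f'(\sigma)]$, so \eqref{eq:stein} holds with $T=k(\sigma)/\varrho(\sigma)$.

In the second case $T$ is bounded. In the log-concave case let $y_0$ be a mode. For $y\ge y_0$ in the interior of the support and $t\ge0$,
\[
\frac{\varrho(y+t)}{\varrho(y)}\le\frac{\varrho(y_0+t)}{\varrho(y_0)}\le Ce^{-ct}.
\]
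The first formula for $k$ then gives $|k(y)|\le C(1+|y|)\varrho(y)$. The second formula gives the same bound for $y\le y_0$. Hence $T$ has all moments.
\end{proof}

\end{document}
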